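\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\na}{NA}
\DeclareMathOperator{\nra}{NRA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

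\title[Numerical radius and the Radon--Nikod\'ym property]{Numerical radius attaining operators characterize the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of the Acosta--Pay\'a theorem: a real or complex Banach space has the Radon--Nikod\'ym property if and only if the numerical radius attaining operators are dense for every equivalent norm. When the property fails, an arbitrarily small change of the norm produces an operator of rank one which is not a limit of numerical radius attaining operators. The construction also shows that only finite-dimensional spaces have the Bishop--Phelps--Bollob\'as property for numerical radius, or its version for compact operators, in every equivalent norm. Finally, we show that every space without the Radon--Nikod\'ym property can be renormed so that the norm attaining operators from the space into itself are not dense.
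\end{abstract}

\maketitle

\section{Introduction, notation, and previous results}

We begin with the terminology needed to state the results. Banach spaces are taken over $\K=\mathbb{R}$ or $\mathbb{C}$, and $\T=\{\omega\in\K\colon|\omega|=1\}$. The symbols $B_X$, $S_X$ and $X^*$ stand for the closed unit ball, the unit sphere and the dual of $X$, and $\co$ and $\cco$ for the convex and the closed convex hull. The bounded linear operators from $X$ to $Y$ form the space $\LL(X,Y)$, abbreviated to $\LL(X)$ if $Y=X$. For $f\in X^*$ and $w\in X$, the operator $x\longmapsto f(x)w$ is written $f\otimes w$. An \emph{$\eps$-renorming} of $X$ is a space $\tX=(X,\tn{\cdot})$ such that
$$
(1+\eps)^{-1}\|x\|\leq\tn{x}\leq(1+\eps)\|x\|\qquad(x\in X).
$$

Put $\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}\colon x^*(x)=1\}$. The \emph{numerical radius} of $T\in\LL(X)$ is
$$
\nu(T)=\sup\bigl\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\bigr\},
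$$
and $T$ \emph{attains its numerical radius} at $(x,x^*)\in\Pi(X)$ if $|x^*(Tx)|=\nu(T)$. We write $\nra(X)$ for the set of operators which do so at some pair, and $\na(X,Y)$ for the set of those $T\in\LL(X,Y)$ with $\|Tx\|=\|T\|$ for some $x\in S_X$.

By the Bishop--Phelps theorem \cite{BP}, $\na(X,\K)$ is dense in $X^*$. Lindenstrauss \cite{L} showed in 1963 that this does not extend to operators, and in 1977 Bourgain \cite{Bo} identified the Radon--Nikod\'ym property (RNP for short) as the isomorphic condition behind the problem. If $X$ has the RNP, then $\na(X,Y)$ is dense in $\LL(X,Y)$ for every $Y$. If it does not, then, by Huff's refinement \cite{Hu} of Bourgain's argument, there are two renormings $X_1$ and $X_2$ of $X$ such that $\na(X_1,X_2)$ is not dense.

The parallel question, whether $\nra(X)$ is dense in $\LL(X)$, was asked by Sims in 1972 (see \cite{BS}). The following answers are the ones closest to this paper.
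\begin{enumerate}
\item If $X$ has the RNP, then $\nra(X)$ is dense in $\LL(X)$. This was proved in 1993 by Acosta and Pay\'a \cite[Theorem~2.4]{AP}.
\item Every real Banach space has an equivalent norm for which the density holds \cite{Ac}. So a converse of (1) has to involve renormings.
\item The density can fail. The first example is due to Pay\'a \cite{Pa}, and a second one to Acosta, Aguirre and Pay\'a \cite{AAP}.
\item Capel, Mart\'in and Mer\'i \cite{CMM} found in 2017 a compact operator outside the closure of $\nra(X)$, using spaces without the approximation property.
\end{enumerate}
The examples in (3) and (4) are $\ell_\infty$-sums of two specially chosen spaces, and the operators have infinite rank. As far as we know, it has remained open whether (1) has a converse in the spirit of Bourgain's theorem, and also whether finite-rank operators are always limits of numerical radius attaining ones. Our main result settles both questions.

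\begin{theorem}\label{thm:main}
Let $X$ be a real or complex Banach space without the RNP and let $0<\eps<1$. Then there are an $\eps$-renorming $\tX$ of $X$ and a rank-one operator $T\in\LL(\tX)$ which does not belong to the closure of $\nra(\tX)$.
\end{theorem}

The numerical radius thus behaves quite differently from the norm: on any Banach space, every rank-one operator is a limit of norm attaining ones, by the Bishop--Phelps theorem. Nevertheless, one part of our proof can be combined with the argument of Bourgain and Huff to replace their two norms by a single one. This answers a question that has been raised by M.~Mart\'in in lectures on the subject.

\begin{theorem}\label{thm:NA}
Let $X$ be a real or complex Banach space without the RNP and let $0<\eps<1$. Then there is an $\eps$-renorming $\tX$ of $X$ such that $\na(\tX,\tX)$ is not dense in $\LL(\tX)$.
\end{theorem}

Since the RNP is invariant under isomorphisms, these two theorems and the positive results of \cite{AP} and \cite{Bo} quoted above give the following characterization.

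\begin{cor}\label{cor:char}
For a real or complex Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has the RNP.
\item $\nra(\tX)$ is dense in $\LL(\tX)$ for every equivalent renorming $\tX$ of $X$.
\item The closure of $\nra(\tX)$ contains all rank-one operators, for every equivalent renorming $\tX$ of $X$.
\item $\na(\tX,\tX)$ is dense in $\LL(\tX)$ for every equivalent renorming $\tX$ of $X$.
\end{enumerate}
\end{cor}

Our construction also applies to the quantitative form of Sims' question. It was introduced by Guirao and Kozhushkina \cite{GK}, and its compact version was studied by Garc\'ia, Maestre, Mart\'in and Rold\'an \cite{GMMR}.

\begin{definition}[\cite{GK,GMMR}]
The space $X$ has the \emph{Bishop--Phelps--Bollob\'as property for numerical radius} (\emph{BPBp-nu}) if to each $\delta>0$ there corresponds $\eta>0$ as follows. If $T\in\LL(X)$, $\nu(T)=1$, and $(y,y^*)\in\Pi(X)$ satisfies $|y^*(Ty)|>1-\eta$, then some $S\in\LL(X)$ with $\nu(S)=1$ attains its numerical radius at a pair $(x,x^*)$ such that
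$$
\max\bigl\{\|S-T\|,\ \|x-y\|,\ \|x^*-y^*\|\bigr\}<\delta.
$$
Restricting both $T$ and $S$ to compact operators gives the \emph{BPBp-nu for compact operators}.
\end{definition}

The main theorem of \cite{GMMR} says that every $C_0(L)$ space has the BPBp-nu for compact operators. If $L$ is infinite, then $C_0(L)$ fails the RNP, so by Theorem~\ref{thm:main} an arbitrarily small change of its norm destroys even the approximation of rank-one operators. Kim, Lee and Mart\'in showed that finite-dimensional spaces have the BPBp-nu, and that every separable infinite-dimensional space can be renormed to fail it \cite[Proposition~2 and Theorem~17]{KLM}. More recently, the complex space $\ell_1\oplus_\infty c_0$ was shown to fail both versions of the property \cite{KLMR}. We complete the isomorphic picture as follows.

\begin{theorem}\label{thm:BPB}
Every infinite-dimensional Banach space has, for each $0<\eps<1$, an $\eps$-renorming which fails both the BPBp-nu and the BPBp-nu for compact operators. Hence, a Banach space has one of these properties in every equivalent norm if and only if it is finite-dimensional.
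\end{theorem}

The proof of Theorem~\ref{thm:main} has two ingredients. In Section~\ref{sec:first} we start from an operator $U$ from an $L_1$ space over the Cantor set into $X$, and we build a norm and a rank-one operator $T$. They have the property that an operator close to $T$ can attain its numerical radius only if $U$ maps some sequence of densities concentrating at a point to a norm convergent sequence (Proposition~\ref{prop:tool}). This already gives Theorem~\ref{thm:BPB}. In Section~\ref{sec:second} we show that, in the absence of the RNP, $U$ can be chosen so that no such sequence exists, and we deduce Theorems~\ref{thm:main} and~\ref{thm:NA}.

\section[First ingredient]{First ingredient: a renorming which forces concentration}\label{sec:first}

Let $\Delta\subset[0,1]$ be the middle-thirds Cantor set. The \emph{intervals of generation $n$} are the $2^n$ closed intervals of length $3^{-n}$ left at the $n$-th stage of its construction. For $k\in\Delta$, let $I_n(k)$ be the one containing $k$, and let $I_\infty(k)=[k,k]$. We agree that $9^{-\infty}=0$.

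Given a Borel probability measure $\mu$ on $\Delta$, let $\PP$ be the set of all $f\in L_1(\mu)$ with $f\geq0$ and $\int f\,d\mu=1$. Let $\PP_m$ consist of those $f\in\PP$ which vanish outside a single interval of generation $m$. Clearly,
\begin{equation}\label{eq:split}
\PP=\co(\PP_m)\qquad(m\in\mathbb{N}).
\end{equation}
For $k\in\Delta$ and $g\in L_1(\mu)$, put
$$
\sigma_k(g)=\int(\tau-k)^2|g(\tau)|\,d\mu(\tau).
$$

\begin{definition}
A bounded sequence $(g_j)$ in $L_1(\mu)$ \emph{concentrates} at $k\in\Delta$ if $\sigma_k(g_j)\to0$ and $\int g_j\,d\mu\to1$. A vector $z\in Z$ is a \emph{concentration point} of $U\in\LL(L_1(\mu),Z)$ if $\|Ug_j-z\|\to0$ for some sequence $(g_j)$ which concentrates at a point of $\Delta$.
\end{definition}

The goal of this section is the next result. In its statement and proof, $\|\cdot\|$ always refers to the original norm of $X$, while $\nu$ is computed in $\tX$.

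\begin{prop}\label{prop:tool}
Let $X$ be an infinite-dimensional Banach space and $0<\eps<1$. There are a closed finite-codimensional subspace $Z$ of $X$ and a non-zero projection $Q\in\LL(X)$ with the following property. For every Borel probability measure $\mu$ on $\Delta$ and every $U\in\LL(L_1(\mu),Z)$ with $\|U\|\leq\eps/5$, there exist an $\eps$-renorming $\tX$, a rank-one operator $T$ with $\nu(T)>0$, and $\gamma>0$ such that:
\begin{enumerate}[(a)]
\item If $\|S-T\|\leq\gamma$ and $S$ attains its numerical radius at $(x,x^*)\in\Pi(\tX)$, then $U$ has a concentration point $z$ with $Qx\in\K z$.
\item If $f_m\in\PP$ vanishes outside $[0,3^{-m}]$ for each $m\in\mathbb{N}$, then there are $(y_m,y_m^*)\in\Pi(\tX)$ with $Qy_m=Uf_m$ and $y_m^*(Ty_m)\to\nu(T)$.
\end{enumerate}
\end{prop}

Here is the idea. We attach to $B_X$ a copy of $U(\PP)$, with two extra coordinates recording the first and second moments of each density. We then cut the resulting body by functionals indexed by the finite and infinite branches of the Cantor tree. The operator $T$ favours long branches, and a long branch supports the ball only where the density is concentrated. A small perturbation of $T$ cannot reverse this preference, because $x^*(Sx)$ is linear in $x$ and, by \eqref{eq:split}, every density is an average of more concentrated ones. Building a non-dentable set into a unit ball is a classical device (see \cite{DP,Bo}), and the direction $e$ below plays a role similar to that of the $\ell_\infty$-sum in \cite{Pa}.

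The cutting functionals come from a family of quadratic polynomials. For $I=[a,b]\subset[0,1]$, let $\pi_I(\tau)=(\tau-a)(b-\tau)$. Then $\pi_I\geq0$ on $I$, $\pi_I\leq0$ outside $I$, and $\|\pi_I\|_\infty\leq1$, the supremum being taken over $[0,1]$. Consider the compact space $\Omega=\Delta\times\{0,1,2,\ldots,\infty\}$ and define
$$
\phi_s=\sum_{n=1}^N9^{-n}\pi_{I_n(k)}\qquad\bigl(s=(k,N)\in\Omega\bigr).
$$

\begin{lemma}\label{lem:poly}
The map $s\longmapsto\phi_s$ is continuous, and the following hold.
\begin{enumerate}[(i)]
\item $\|\phi_{(k,N)}-\phi_{(k',N')}\|_\infty\leq3\bigl(9^{-N}+9^{-N'}+(k-k')^2\bigr)$.
\item $2\pi_{I_N(k)}(\tau)\leq9^{-N}-(\tau-k)^2$ for all $(k,N)\in\Omega$ and $\tau\in[0,1]$.
\item If $f\in\PP$ vanishes outside an interval $I$ of generation $m$, then the maximum over $\Omega$ of $s\longmapsto\int\phi_sf\,d\mu$ is attained at some $(k',N')$ with $k'\in I$ and $N'\geq m$.
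\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-th summand of $\phi_s$, taken to be $0$ if $n>N$, is a locally constant function of $s$ of norm at most $9^{-n}$. This gives the continuity.

(i) Let $j$ be the supremum of the integers $0\leq n\leq\min\{N,N'\}$ with $I_n(k)=I_n(k')$. The first $j$ summands cancel, so the left-hand side is at most $2\sum_{n>j}9^{-n}=9^{-j}/4$. If $j=\min\{N,N'\}$, we are done. Otherwise $I_{j+1}(k)\neq I_{j+1}(k')$, so $|k-k'|\geq3^{-j-1}$ and $9^{-j}/4\leq3(k-k')^2$.

(ii) If $\tau_0$ is the midpoint of $I_N(k)$, then $\pi_{I_N(k)}(\tau)=9^{-N}/4-(\tau-\tau_0)^2$ and $(\tau-k)^2\leq2(\tau-\tau_0)^2+9^{-N}/2$.

(iii) The maximum exists by compactness. Suppose that it is attained at $(k,N)$ with $k\notin I$ or $N<m$. Then each interval $I_n(k)$ occurring in $\phi_{(k,N)}$ either contains $I$, in which case $n\leq m$, or is disjoint from $I$. Hence $\phi_{(k,N)}\leq\phi_{(k',m)}$ on $I$ for any $k'\in I\cap\Delta$, and the maximum is also attained at $(k',m)$.
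\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tool}]
We divide the argument into six steps.

\smallskip
\noindent\emph{Step 1: the subspace $Z$ and the projection $Q$.}
Let $r=1+\eps/5$. Choose $e_0\in X$ and $F\in X^*$ with
$$
\|e_0\|=r,\qquad F(e_0)=1,\qquad\|F\|=1/r.
$$
Adding to $F$ a suitable multiple of a non-zero functional vanishing at $e_0$, we get $h\in X^*$ with $h(e_0)=1$ and $\|h\|=r$. As $F$ and $h$ are linearly independent, there is $e\in X$ with $F(e)=0$ and $h(e)=1$. Since $\|h\|>1$, the conditions
$$
h(w)=1,\qquad\|w\|<1
$$
define a non-empty relatively open subset of a hyperplane, and we fix such a $w$ outside $\spn\{e_0,e\}$. Finally, take $e_1,e_2\in\ker F\cap\ker h$ of norm at most $\eps/5$ such that $e_0,e_1,e_2,e,w$ are linearly independent. Let $e_0^*,e_1^*,e_2^*,e^*,w^*\in X^*$ be biorthogonal to these five vectors, and set
$$
Q=\mathrm{Id}-\sum_{i=0}^2e_i^*\otimes e_i-e^*\otimes e-w^*\otimes w,\qquad Z=Q(X)\cap\ker F\cap\ker h.
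$$
We also fix $0<\alpha\leq1/4$ with $2\alpha\|e\|\leq\eps/5$.

From now on, the constants implicit in the notation $O(\cdot)$ depend only on the objects chosen in this step. The number $0<\gamma\leq\min\{\alpha,1/24\}$ will be subject to finitely many smallness conditions, which also depend only on those objects.

\smallskip
\noindent\emph{Step 2: the norm and the operator.}
Given $\mu$ and $U$, define $V\in\LL(L_1(\mu),X)$ by
$$
Vg=\sum_{i=0}^2\Bigl(\int\tau^ig(\tau)\,d\mu(\tau)\Bigr)e_i+Ug.
$$
Then $\|V\|\leq1+4\eps/5$, $QV=U$, and $F(Vg)=h(Vg)=\int g\,d\mu$. Put
\begin{align*}
A_1&=\{\omega Vf\colon f\in\PP,\ \omega\in\T,\ |\omega-1|\leq\alpha\},\\
A_2&=B_X\cup\{\omega Vf\colon f\in\PP,\ \omega\in\T,\ |\omega-1|>\alpha\},\\
B_0&=\cco(A_1\cup A_2)+\{te\colon t\in\K,\ |t|\leq2\alpha\}.
\end{align*}
(In the real case, $A_1$ is just $V(\PP)$.) The set $B_0$ is closed and absolutely convex, $B_X\subset B_0\subset(1+\eps)B_X$, and $|F|\leq1$ on $B_0$.

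To a polynomial $\phi(\tau)=a_0+a_1\tau+a_2\tau^2$ we associate the functional $\widehat{\phi}=\sum_{i=0}^2a_ie_i^*$. For $s=(k,N)\in\Omega$, define
$$
\psi_s=\widehat{\phi}_s+24(1-9^{-N})w^*,\qquad p_s=h+\gamma\psi_s.
$$
Observe that $p_{(k,0)}=h$ and that, for $f\in\PP$,
\begin{equation}\label{eq:values}
\begin{gathered}
p_s(e)=1,\qquad p_s(w)=1+24\gamma(1-9^{-N})\in[1,2],\\
\psi_s(Vf)=\int\phi_sf\,d\mu\in[-1/8,1/8].
\end{gathered}
\end{equation}
For small $\gamma$ we have $\|p_s\|\leq1+\eps$ for all $s$. Therefore
$$
B=\{x\in B_0\colon|p_s(x)|\leq1\text{ for all }s\in\Omega\}
$$
is the unit ball of an $\eps$-renorming $\tX$ of $X$. The set $\{\omega p_s\colon\omega\in\T,\ s\in\Omega\}$ is a compact subset of a finite-dimensional space, so its convex hull is compact. The convex hull of the union of two weak$^*$ compact convex sets is weak$^*$ compact. Hence, by the bipolar theorem,
\begin{equation}\label{eq:dual}
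B_{\tX^*}=\co\bigl(B_0^\circ\cup\{\omega p_s\colon\omega\in\T,\ s\in\Omega\}\bigr),
\end{equation}
where $B_0^\circ\subset B_{X^*}$ is the polar of $B_0$. The rank-one operator is
$$
T=(F+h)\otimes w.
$$

Fix $S=T+R$ with $\|R\|\leq\gamma$. For $s\in\Omega$, consider the continuous affine maps
$$
J_s(u)=u+\bigl(1-p_s(u)\bigr)e,\qquad\Phi_s(u)=p_s\bigl(SJ_s(u)\bigr)\qquad(u\in X).
$$
Neither changes if a multiple of $e$ is added to $u$. Since $F(J_s(u))=F(u)$ and $h(J_s(u))=1-\gamma\psi_s(u)$, we have
\begin{equation}\label{eq:Phi}
\Phi_s(u)=p_s(w)\bigl(1+F(u)-\gamma\psi_s(u)\bigr)+p_s\bigl(RJ_s(u)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:rough}
\Phi_s(u)=1+F(u)+O(\gamma)\qquad(u\in B_0,\ s\in\Omega).
\end{equation}

\smallskip
\noindent\emph{Step 3: some elements of $\Pi(\tX)$, and the proof of} (b).
Let $u=\omega Vf\in A_1$, and let $s'\in\Omega$ maximize $s\longmapsto\psi_s(Vf)$. We claim that
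\begin{equation}\label{eq:pair}
\bigl(J_{s'}(u),p_{s'}\bigr)\in\Pi(\tX),\qquad\text{and hence}\qquad|\Phi_{s'}(u)|\leq\nu(S).
\end{equation}
Indeed, $|1-p_{s'}(u)|\leq|1-\omega|+\gamma/8\leq2\alpha$, so $y=J_{s'}(u)$ lies in $B_0$. For any $s\in\Omega$,
$$
p_s(y)=1-\omega\beta,\qquad\text{where }\beta=\gamma(\psi_{s'}-\psi_s)(Vf)\in[0,1].
$$
As $\re\omega\geq1/2$, we get $|p_s(y)|^2=1-\beta(2\re\omega-\beta)\leq1$. Thus $y\in B$ and $p_{s'}(y)=1$, which proves \eqref{eq:pair}. Taking $\omega=1$ and using \eqref{eq:rough}, we obtain
\begin{equation}\label{eq:lower}
\nu(S)\geq2-O(\gamma).
\end{equation}
In particular, $\nu(T)>0$ for small $\gamma$.

Now let $(f_m)$ be as in (b). By Lemma~\ref{lem:poly}(iii), we may choose maximizers $s_m$ for $f_m$ so that $s_m\to(0,\infty)$ in $\Omega$. Put $y_m=J_{s_m}(Vf_m)$ and $y_m^*=p_{s_m}$. Then $(y_m,y_m^*)\in\Pi(\tX)$ and $Qy_m=Uf_m$. Since $0$ is an endpoint of every $I_n(0)$, we have $\psi_{s_m}(Vf_m)\to\phi_{(0,\infty)}(0)=0$. So \eqref{eq:Phi} with $R=0$ gives $y_m^*(Ty_m)\to2(1+24\gamma)$. On the other hand, $|F+h|\leq2$ on $B$ and $\tn{w}=1+24\gamma$, so $\nu(T)\leq2(1+24\gamma)$. This proves (b).

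\smallskip
\noindent\emph{Step 4: the pair at which $S$ attains its numerical radius.}
Suppose that $|x^*(Sx)|=\nu(S)$ with $(x,x^*)\in\Pi(\tX)$. Write $x^*$ as a convex combination, with positive coefficients, of functionals as in \eqref{eq:dual}. Each of them takes the value $1$ at $x$. Therefore each has modulus at most $\nu(S)$ at $Sx$, and so exactly $\nu(S)$. By \eqref{eq:lower}, for small $\gamma$ every $b^*\in B_0^\circ$ satisfies
$$
|b^*(Sx)|\leq\|Sx\|\leq2\|w\|+2\gamma<\nu(S).
$$
Thus the functionals in the combination have the form $\omega p_s$. Multiplying $x$ by an element of $\T$ does not affect the conclusion of (a), so we may assume that
$$
p_s(x)=1\qquad\text{and}\qquad|p_s(Sx)|=\nu(S)
$$
for some $s=(k,N)\in\Omega$, which is fixed for the rest of the proof.

Now $J_s(x)=x$, so there is $\zeta\in\T$ with $\zeta\Phi_s(x)=\nu(S)$. By \eqref{eq:rough} and \eqref{eq:lower}, $|1+F(x)|\geq2-O(\gamma)$. As $|F(x)|\leq1$, it follows that $|1-F(x)|^2\leq4-|1+F(x)|^2=O(\gamma)$. Using \eqref{eq:rough} again, we get
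\begin{equation}\label{eq:phase}
F(x)=1+O(\sqrt{\gamma}),\qquad\zeta=1+O(\sqrt{\gamma}).
\end{equation}
For small $\gamma$, then, $F(x)\neq0$ and $|\zeta-1|\leq1/4$.

Put $q=0$ if $N=0$, and $q=\widehat{\pi}_{I_N(k)}+192\,w^*$ otherwise. We claim that
\begin{equation}\label{eq:active}
\re q(x)\geq0.
\end{equation}
Indeed, $\re p_{s'}(x)\leq1=p_s(x)$ gives $\re(\psi_s-\psi_{s'})(x)\geq0$ for every $s'\in\Omega$. It remains to observe that $q=9^N(\psi_s-\psi_{(k,N-1)})$ if $1\leq N<\infty$, and that $q=\lim_m8\cdot9^m(\psi_s-\psi_{(k,m)})$ if $N=\infty$.

\smallskip
\noindent\emph{Step 5: the main estimate.}
Consider the continuous real affine function
$$
\Lambda(u)=\nu(S)-\re\bigl(\zeta\Phi_s(u)\bigr)-32\gamma\re q(u)\qquad(u\in X).
$$
It does not change if a multiple of $e$ is added to $u$, and $\Lambda(x)\leq0$ by \eqref{eq:active}. Let $c=\min\{1-1/r,\alpha^2/2\}$.

\smallskip
\noindent\emph{Claim.} If $\gamma$ is small enough, then
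\begin{equation}\label{eq:claim}
\Lambda(\omega Vf)\geq\gamma\sigma_k(f)\quad(\omega Vf\in A_1),\qquad\qquad\Lambda(u)\geq c/2\quad(u\in A_2).
\end{equation}

If $u\in A_2$, then $\re F(u)\leq1-c$. So \eqref{eq:rough}, \eqref{eq:lower} and \eqref{eq:phase} give $\Lambda(u)\geq c-O(\sqrt{\gamma})$, and the second inequality follows.

For the first one, let $u=\omega Vf$ with $|\omega-1|\leq\alpha$, and assume for the moment that $f\in\PP$ vanishes outside an interval $I$ of generation $m$. Take $s'=(k',N')$ as in Lemma~\ref{lem:poly}(iii), and write
$$
d=9^{-N}+9^{-N'}+(k-k')^2,\qquad\xi=1+\omega-\gamma\psi_{s'}(u).
$$
By \eqref{eq:values} and \eqref{eq:Phi}, $\Phi_{s'}(u)-\Phi_s(u)=E_1+E_2+E_3$, where
\begin{align*}
E_1&=24\gamma\bigl(9^{-N}-9^{-N'}\bigr)\xi,\\
E_2&=-\gamma\,p_s(w)\,(\psi_{s'}-\psi_s)(u),\\
E_3&=p_{s'}\bigl(RJ_{s'}(u)\bigr)-p_s\bigl(RJ_s(u)\bigr).
\end{align*}
We estimate the three terms separately.
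\begin{itemize}
\item As $|\zeta\xi-2|\leq|\xi-2|+2|\zeta-1|\leq1$, we have $1\leq\re(\zeta\xi)\leq3$. Hence $\re(\zeta E_1)\geq\gamma\bigl(24\cdot9^{-N}-72\cdot9^{-N'}\bigr)$.
\item By \eqref{eq:values} and Lemma~\ref{lem:poly}(i), $|E_2|\leq6\gamma d$.
\item The linear map $\phi\longmapsto\widehat{\phi}$ has finite-dimensional domain, so Lemma~\ref{lem:poly}(i) also gives $\|\psi_{s'}-\psi_s\|=O(d)$. Therefore $\|p_{s'}-p_s\|$ and $\|J_{s'}(u)-J_s(u)\|$ are $O(\gamma d)$. Since $\|R\|\leq\gamma$, we get $E_3=O(\gamma^2d)$, and so $|E_3|\leq\gamma d$ for small $\gamma$.
\end{itemize}
Together with \eqref{eq:pair}, these estimates yield
\begin{align*}
\nu(S)-\re\bigl(\zeta\Phi_s(u)\bigr)&\geq\re\bigl(\zeta(\Phi_{s'}(u)-\Phi_s(u))\bigr)\\
&\geq\gamma\bigl(17\cdot9^{-N}-79\cdot9^{-N'}-7(k-k')^2\bigr).
\end{align*}
Now $N'\geq m$, and $(k-k')^2\leq(\tau-k)^2+2\cdot3^{-m}$ for every $\tau\in I$ because $k'\in I$. Integrating the latter inequality against $f$, we arrive at
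\begin{equation}\label{eq:gain}
\nu(S)-\re\bigl(\zeta\Phi_s(u)\bigr)\geq\gamma\bigl(17\cdot9^{-N}-7\sigma_k(f)-93\cdot3^{-m}\bigr).
\end{equation}
We also have
\begin{equation}\label{eq:variance}
\re q(u)\leq\tfrac12\,9^{-N}-\tfrac14\,\sigma_k(f).
\end{equation}
For $N=0$ this holds because $\sigma_k(f)\leq1$. For $N\geq1$ it follows from Lemma~\ref{lem:poly}(ii), since $\re q(u)=(\re\omega)\int\pi_{I_N(k)}f\,d\mu$ and $1/2\leq\re\omega\leq1$. From \eqref{eq:gain} and \eqref{eq:variance},
$$
\Lambda(\omega Vf)\geq\gamma\bigl(\sigma_k(f)-93\cdot3^{-m}\bigr)\qquad(f\in\PP_m).
$$
Both sides are affine functions of $f\in\PP$, so by \eqref{eq:split} the inequality holds for all $f\in\PP$ and all $m$. Letting $m\to\infty$ proves the claim.

\smallskip
\noindent\emph{Step 6: the proof of} (a).
Since $x\in B_0$, we can write $x=x'+te$ with $x'\in\cco(A_1\cup A_2)$. Then $\Lambda(x')=\Lambda(x)\leq0$. Choose convex combinations
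$$
u_j=\sum_i\lambda_{ji}\,\omega_{ji}Vf_{ji}+\lambda_jb_j\longrightarrow x',
$$
where $\omega_{ji}Vf_{ji}\in A_1$ and $b_j\in\co(A_2)$, and put $g_j=\sum_i\lambda_{ji}\omega_{ji}f_{ji}\in B_{L_1(\mu)}$. As $\sigma_k$ is a seminorm, \eqref{eq:claim} gives
$$
\gamma\sigma_k(g_j)+\tfrac{c}{2}\,\lambda_j\leq\Lambda(u_j)\longrightarrow\Lambda(x')\leq0.
$$
Hence $\sigma_k(g_j)\to0$ and $\lambda_j\to0$, and so $Vg_j\to x'$. Applying $Q$ and $F$, both of which vanish at $e$, we get
$$
Ug_j\longrightarrow Qx,\qquad\int g_j\,d\mu\longrightarrow F(x)\neq0.
$$
Thus $(g_j/F(x))$ concentrates at $k$, and $Qx/F(x)$ is a concentration point of $U$.
\end{proof}

Our first application uses a purely atomic measure.

\begin{proof}[Proof of Theorem~\ref{thm:BPB}]
Take $Z$ and $Q$ from Proposition~\ref{prop:tool}. The infinite-dimensional space $Z$ contains a basic sequence $(z_n)$ with $\|z_n\|=\eps/5$. Let $(z_n^*)\subset X^*$ be biorthogonal to it, with $M=\sup_n\|z_n^*\|<\infty$. Define
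$$
\mu=\sum_{n=1}^\infty2^{-n}\delta_{3^{-n}},\qquad Ug=\sum_{n=1}^\infty2^{-n}g(3^{-n})z_n,
$$
and let $\tX$, $T$ and $\gamma$ be given by the proposition. Since
$$
(3^{-n}-k)^2\,|z_n^*(Ug)|\leq\sigma_k(g)\qquad\bigl(g\in L_1(\mu),\ k\in\Delta\bigr),
$$
each concentration point $z$ of $U$ satisfies $z_n^*(z)\neq0$ for at most one $n$.

Let $f_m\in\PP$ give mass $1/2$ to each of the points $3^{-m}$ and $3^{-m-1}$. By (b), there are $(y_m,y_m^*)\in\Pi(\tX)$ with $y_m^*(Ty_m)\to\nu(T)$ and $Qy_m=(z_m+z_{m+1})/2$. Suppose that $\|S-T\|\leq\gamma$ and that $S$ attains its numerical radius at $(x,x^*)$. By (a), one of $z_m^*(Qx)$ and $z_{m+1}^*(Qx)$ is zero, so
$$
\|x-y_m\|\geq\frac{1}{2M\|Q\|}\qquad(m\in\mathbb{N}).
$$
Therefore the rank-one operator $T/\nu(T)$ and the pairs $(y_m,y_m^*)$ show that $\tX$ fails both properties. The last assertion of the theorem follows, since finite-dimensional spaces have the BPBp-nu \cite[Proposition~2]{KLM}.
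\end{proof}

\section[Second ingredient]{Second ingredient: operators without concentration points}\label{sec:second}

Let $\mu_0$ be the Cantor measure on $\Delta$. We use the following standard fact (see \cite[Theorem~III.1.5 and Corollary~V.3.8]{DU}). If a Banach space $Z$ fails the RNP, then some operator $U_0\colon L_1[0,1]\longrightarrow Z$ is not \emph{representable}, that is, there is no bounded strongly measurable function $G$ such that $U_0g=\int gG$ for all $g$. We may replace $L_1[0,1]$ with $L_1(\mu_0)$, since the two measure spaces are isomorphic modulo null sets. The next lemma comes from applying Lusin's theorem to the usual weak$^*$ density of such an operator.

\begin{lemma}\label{lem:lusin}
Let $Z$ be a Banach space without the RNP and let $\delta>0$. There are a Borel probability measure $\mu$ on $\Delta$, a separable closed subspace $Z_0$ of $Z$, an operator $U\in\LL(L_1(\mu),Z_0)$ with $\|U\|\leq\delta$, and $\theta>0$ such that:
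\begin{enumerate}[(a)]
\item $U$ has no concentration points.
\item For every $z\in Z_0$ there is $m\in\mathbb{N}$ such that $\dist(Uf,\K z)\geq\theta/2$ for all $f\in\PP_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0\in\LL(L_1(\mu_0),Z)$ be non-representable with $\|U_0\|\leq\delta$, and let $Z_0$ be the closure of its range. Choose $(z_i^*)\subset B_{Z^*}$ such that $z\longmapsto(z_i^*(z))_i$ embeds $Z_0$ isometrically into $\ell_\infty$. There are Borel functions $\varphi_i$ on $\Delta$, bounded by $\delta$, with
$$
z_i^*(U_0g)=\int\varphi_ig\,d\mu_0\qquad\bigl(g\in L_1(\mu_0)\bigr).
$$
For $\tau\in\Delta$ and $z\in Z_0$, put
$$
D(\tau,z)=\sup_i|\varphi_i(\tau)-z_i^*(z)|,\qquad D(\tau)=\inf_{z\in Z_0}D(\tau,z).
$$
These are Borel functions of $\tau$, as the infimum may be taken over a countable dense set.

If $D(\tau)=0$, then, by the completeness of $Z_0$, there is $G(\tau)\in Z_0$ with $z_i^*(G(\tau))=\varphi_i(\tau)$ for all $i$. It satisfies $\|G(\tau)-z\|=D(\tau,z)$ for all $z\in Z_0$. If this happened almost everywhere, $G$ would be bounded and separably valued, with measurable preimages of balls. It would then be strongly measurable and would represent $U_0$. Hence there is $\theta>0$ such that $\{\tau\colon D(\tau)\geq\theta\}$ has positive measure. By Lusin's theorem, this set contains a compact set $K$ with $\mu_0(K)>0$ such that every $\varphi_i|_K$ is continuous. Define
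$$
\mu=\frac{\mu_0|_K}{\mu_0(K)},\qquad Ug=\frac{U_0(g\chi_K)}{\mu_0(K)}.
$$
Then $\|U\|\leq\delta$ and $z_i^*(Ug)=\int\varphi_ig\,d\mu$.

Let $(g_j)$ concentrate at $k\in\Delta$. The integral of $|g_j|$ outside any neighbourhood of $k$ tends to $0$, while $\int g_j\,d\mu\to1$. It follows that $k\in K$ and, by continuity, that $z_i^*(Ug_j)\to\varphi_i(k)$ for every $i$. Therefore
\begin{equation}\label{eq:far}
\liminf_j\|Ug_j-z\|\geq D(k,z)\geq\theta\qquad(z\in Z_0),
\end{equation}
which proves (a).

If (b) failed for some $z$, there would be $f_m\in\PP_m$ and $v_m\in\K z$ with $\|Uf_m-v_m\|<\theta/2$ for all $m$. Along a subsequence, the bounded sequence $(v_m)$ converges, and the intervals carrying the $f_m$ converge to a point $k\in\Delta$. That subsequence of $(f_m)$ concentrates at $k$, contradicting \eqref{eq:far}.
\end{proof}

The main theorem now follows by putting the two ingredients together.

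\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $X$ fails the RNP, it is infinite-dimensional. Let $Z$ be the subspace given by Proposition~\ref{prop:tool}. It has finite codimension, so it fails the RNP too. Lemma~\ref{lem:lusin} provides $\mu$ and an operator $U\in\LL(L_1(\mu),Z)$ with $\|U\|\leq\eps/5$ and without concentration points. Let $\tX$, $T$ and $\gamma$ correspond to $U$. By Proposition~\ref{prop:tool}(a), no operator $S$ with $\|S-T\|\leq\gamma$ belongs to $\nra(\tX)$.
\end{proof}

\subsection{Norm attaining operators from a space into itself}

It remains to prove Theorem~\ref{thm:NA}. The sum of squared distances to lines used below, and the way it is played against non-dentability, are taken from the argument of Bourgain and Huff \cite{Bo,Hu}. What we add is that the geometry needed in the domain and the geometry needed in the range fit into two separate regions of the same unit sphere.

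\begin{proof}[Proof of Theorem~\ref{thm:NA}]
Again, $\|\cdot\|$ and $\dist$ refer to the original norm. Let $r=1+\eps/2$, and choose $e_0,w\in X$ and $F,h\in X^*$ such that
\begin{gather*}
\|e_0\|=r,\qquad F(e_0)=1,\qquad\|F\|=1/r,\\
h(e_0)=0,\qquad\|h\|=r,\qquad h(w)=1,\qquad\|w\|<1.
\end{gather*}
Apply Lemma~\ref{lem:lusin} to $Z=\ker F\cap\ker h$ and $\delta=\eps/2$ to obtain $\mu$, $Z_0$, $U$ and $\theta$. Put
$$
C=\{\omega(e_0+Uf)\colon\omega\in\T,\ f\in\PP\},
$$
and let $\|\cdot\|_0$ be the norm whose unit ball is $B_0=\cco(B_X\cup C)\subset(1+\eps)B_X$. Fix $0<\gamma\leq\eps/2$ such that $\gamma\neq-F(w)$ and
\begin{equation}\label{eq:gammaNA}
\max\{\|w\|,1/r\}+11\gamma<1-11\gamma.
\end{equation}
Let $(a_n)$ be dense in the unit sphere of the separable space $X_0=Z_0+\spn\{e_0,w\}$. For $x\in X$, define $d_n(x)=\dist(x,\K a_n)$ and
$$
\rho(x)=\Bigl(|h(x)|^2+\gamma^2\sum_{n=1}^\infty2^{-n}d_n(x)^2\Bigr)^{1/2},\qquad\tn{x}=\max\{\|x\|_0,\rho(x)\}.
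$$
The seminorm $\rho$ satisfies $|h(x)|\leq\rho(x)\leq|h(x)|+\gamma\|x\|$. Hence $\tX=(X,\tn{\cdot})$ is an $\eps$-renorming of $X$, and its unit ball contains $C$.

The operator $T=F\otimes w+\gamma\,\mathrm{Id}$ is invertible, by the choice of $\gamma$. Put $\beta=\theta/(16\|T^{-1}\|)$ and let $\|S-T\|\leq\min\{\gamma,\beta/4\}$. We show that $S\notin\na(\tX,\tX)$. For $u\in B_0$ we have $\|Su-F(u)w\|\leq4\gamma$, and consequently
\begin{equation}\label{eq:NArough}
\|Su\|_0\leq\|w\|+4\gamma,\qquad\bigl|\rho(Su)-|F(u)|\bigr|\leq11\gamma.
\end{equation}
Taking $u\in C$, we see that $\tn{S}\geq1-11\gamma$.

Suppose that $\tn{Sx}=\tn{S}$ for some $x\in S_{\tX}$. By \eqref{eq:gammaNA} and \eqref{eq:NArough}, $\rho(Sx)=\tn{S}$. The continuous convex function $\rho\circ S$ is at most $\tn{S}$ on $C$, and at most $1/r+11\gamma<\tn{S}$ on $B_X$. As $x\in\cco(B_X\cup C)$, this forces $x\in\cco(C)$. In particular, $x=F(x)e_0+z$ with $z\in Z_0$.

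Choose $m$ for this $z$ as in Lemma~\ref{lem:lusin}(b), and define $C_m$ like $C$, with $\PP_m$ in place of $\PP$. By \eqref{eq:split}, $x\in\cco(C_m)$. Since $\|\mathrm{Id}-F\otimes e_0\|\leq2$, every $y\in C_m$ satisfies $\dist(y,\K x)\geq\theta/4$, and so
$$
\dist(Ty,\K Tx)\geq4\beta\qquad(y\in C_m).
$$
The vector $Tx$ is a non-zero element of $X_0$. For unit vectors $a,a'$ and any $v\in X$, one has $|\dist(v,\K a)-\dist(v,\K a')|\leq2\|v\|\,\|a-a'\|$. Thus, taking $a_n$ close enough to $Tx/\|Tx\|$, we get $d_n(Tx)\leq\beta$ and $d_n(Ty)\geq3\beta$ for all $y\in C_m$. It follows that $d_n(Sx)\leq3\beta/2$ and $d_n(Sy)\geq5\beta/2$, whence
$$
d_n(Sy)^2\geq d_n(Sx)^2+4\beta^2\qquad(y\in C_m).
$$
The function $H=\rho^2-\gamma^22^{-n}d_n^2$ is continuous, and it is convex because it is a sum of squares of seminorms. As $\rho(Sy)\leq\tn{S}=\rho(Sx)$, we conclude that
$$
H(Sy)\leq H(Sx)-4\gamma^22^{-n}\beta^2\qquad(y\in C_m).
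$$
This contradicts $x\in\cco(C_m)$.
\end{proof}

\end{document}
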